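# The structure theorem for generalised bialgebras: necessary and sufficient conditions, and Loday's problems in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected analytic monad and comonad on vector spaces be related by a mixed distributive law. Over any field, and without finiteness or splitting hypotheses, we give necessary and sufficient conditions for the Milnor–Moore and Poincaré–Birkhoff–Witt theorems, for Loday's structure theorem, and for the rigidity theorem. We apply them to Loday's two problems on good triples of operads in characteristic $p$. The statement for $(\Gamma\mathcal C,\mathcal A,\mathcal P)$ is true. The statement for $(\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ is true for primitively generated bialgebras when $\mathcal A$ is $\Sigma$-projective, and false in general for every $p$.

## 1. Introduction

### 1.1. Previous results

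Let $\mathcal A$ be an operad and $\mathcal C$ a cooperad, both connected, related by a mixed distributive law. There is a canonical map $\varphi:\mathcal A\to\mathcal C$ and an operad $\mathcal P\subset\mathcal A$ of primitive operations.

* **Rigidity.** If $\varphi$ is invertible, every conilpotent bialgebra is free and cofree (Loday [L1]). Livernet, Mesablishvili and Wisbauer [LMW] derived this from the theory of entwined monads and comonads. They assume finite-dimensional components, and either characteristic $0$ or free symmetric group actions. In characteristic $0$, Burgunder and Delcroix-Oger [BD] obtained a rigidity theorem from any isomorphism of $\Sigma$-modules $\mathcal A\cong\mathcal C$, using the weaker notion of a confluence law.
* **The structure theorem.** If $\varphi$ is a naturally split surjection, every conilpotent bialgebra is cofree and is the enveloping algebra of its primitives [L1]. This is proved in characteristic $0$, or for regular operads. A triple $(\mathcal C,\mathcal A,\mathcal P)$ satisfying the conclusion is called *good*.
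* **Related theorems.** For associative, coassociative bialgebras, classical or braided, there are results beyond the surjective case [MM, A, AGM, W]. Dotsenko and Tamaroff [DT] characterise the monad morphisms that have a functorial PBW isomorphism. They show that none exists for Lie algebras in characteristic $p$.
* **Characteristic $p$.** Loday [L2] asked for proofs that, if $(\mathcal C,\mathcal A,\mathcal P)$ is good, then so are its divided power versions $(\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ and $(\Gamma\mathcal C,\mathcal A,\mathcal P)$. Dokas, Frankland and Ikonicoff [DFI] record as open the problem of finding the right hypotheses for good triples in positive characteristic.

### 1.2. Setting

Let $k$ be any field. An *analytic functor* is a sum $F=\bigoplus_{n\ge1}F_n$ of homogeneous strict polynomial functors on $k$-vector spaces, where $F_n$ has degree, or *weight*, $n$. The values may have any dimension. Examples, for a $\Sigma$-module $M$, are
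$$SM(V)=\bigoplus_{n\ge1}(M(n)\otimes V^{\otimes n})_{\Sigma_n},\qquad \Gamma M(V)=\bigoplus_{n\ge1}(M(n)\otimes V^{\otimes n})^{\Sigma_n}.$$

Throughout, we fix the following data in analytic functors:

* a monad $(T,m,e)$ with $T_1=\mathrm{Id}$, where $e$ is the inclusion of $T_1$;
* a comonad $(G,\delta,\varepsilon)$ with $G_1=\mathrm{Id}$, where $\varepsilon$ is the projection onto $G_1$;
* a mixed distributive law $\lambda:TG\to GT$, as in [LMW, §3].

Let $\pi:T\to\mathrm{Id}$ be the projection and $g:\mathrm{Id}\to G$ the inclusion.

A *bialgebra* is a space $H$ with a $T$-algebra structure $h$ and a $G$-coalgebra structure $\theta=\sum_n\theta_n$ such that $\theta h=G(h)\,\lambda_H\,T(\theta)$. Conilpotence is built in, since $G$ is a direct sum. Put
$$F_nH=\theta^{-1}(G_{\le n}H),\qquad \operatorname{Prim}H=F_1H,\qquad \operatorname{gr}_nH=F_nH/F_{n-1}H .$$
We call $H$ *primitively generated* if $h(T\operatorname{Prim}H)=H$.

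The free algebra $TV$ is a bialgebra $KV$ with coaction $\alpha=\lambda\circ Tg$. The functor $P=\operatorname{Prim}K$ is a submonad of $T$. The functor $\operatorname{Prim}$ takes values in $P$-algebras and has a left adjoint $U$, the enveloping algebra. Put
$$\varphi=G\pi\circ\alpha:T\to G,\qquad N=\operatorname{im}\varphi .$$
We show in §3 that every bialgebra has natural inclusions
$$N_n(\operatorname{Prim}H)\subset\operatorname{gr}_nH\subset G_n(\operatorname{Prim}H).\tag{1}$$

### 1.3. New results

The main theorem assumes nothing about $\varphi$.

**Theorem A.** *The following are equivalent.*

(a) *The unit $L\to\operatorname{Prim}UL$ is bijective for every $P$-algebra $L$.*

(b) *(Milnor–Moore.) $U$ and $\operatorname{Prim}$ are inverse equivalences between $P$-algebras and primitively generated bialgebras.*

(c) *The counit $U\operatorname{Prim}H\to H$ is bijective for every primitively generated $H$.*

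(d) *For every $V$, the ideal $\ker\varphi_V$ of $TV$ is generated by the primitive elements of weight $\ge2$.*

(e) *(PBW.) $\operatorname{gr}H=N(\operatorname{Prim}H)$ for every primitively generated $H$.*

(f) *$\operatorname{gr}KV=N(PV)$ for every $V$.*

*Suppose that each $T_n$ preserves finite-dimensionality. Then $\dim T_nV\ge\dim(NP)_nV$ for all $n$ and all finite-dimensional $V$, and the conditions hold if and only if equality always holds.*

**Theorem B.** *The following are equivalent.*

(i) *$\varphi$ is surjective.*

(ii) *$\operatorname{Prim}$ is an equivalence from all bialgebras to $P$-algebras.*

(iii) *Every bialgebra is primitively generated.*

(iv) *Every bialgebra is cofree as a coalgebra.*

This removes the splitting, characteristic and finiteness hypotheses from Loday's structure theorem, and proves its converse. In characteristic $p$ the splitting hypothesis is a real restriction: it fails for $V^{\otimes p}\to\operatorname{Sym}^pV$.

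**Theorem C.** *$K$ is an equivalence from vector spaces to bialgebras if and only if $\varphi$ is invertible. For fixed $T$ and $G$, the assignment $\lambda\mapsto\varphi$ is a bijection from the laws with this property to the isomorphisms of analytic functors $T\to G$ that are the identity in weight $1$.*

The main theorem of [LMW] is a special case of the "if" statement, with $T=S\mathcal A$ and $G=S\mathcal C$.

Call an analytic functor *multilinearly generated* if it is a quotient of some $SM$. Write $F^{\rm ml}$ for the multilinear part of $F$ (§2.1). The next theorem applies in particular to ordinary algebras and ordinary conilpotent coalgebras, for which $T=S\mathcal A$ and $G=\Gamma\mathcal C$.

**Theorem D.** *Suppose that $T$ is multilinearly generated and $\varphi^{\rm ml}$ is surjective. Then the conditions of Theorem A hold, and $N$ is the image of $S(G^{\rm ml})\to G$. A bialgebra $H$ is primitively generated if and only if $\theta(H)\subset N(H)$. In that case $H\cong N(\operatorname{Prim}H)$ as a coalgebra.*

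We turn to Loday's problems. Let $\mathcal A\circ\mathcal C\to\mathcal C\circ\mathcal A$ be a mixed distributive law of $\Sigma$-modules over $k$, with $\mathcal A(0)=\mathcal C(0)=0$ and $\mathcal A(1)=\mathcal C(1)=k$. We read the hypothesis "good" as
$$\varphi(n):\mathcal A(n)\to\mathcal C(n)\ \text{ is surjective for all } n.\tag{$*$}$$
By Theorem B, this is exactly goodness in characteristic $0$. In any characteristic it is necessary for all bialgebras to be cofree.

Coalgebras over $\Gamma\mathcal C$ are ordinary conilpotent coalgebras, while those over $S\mathcal C$ are dual to divided power algebras. So Loday's triples translate as follows.

| Loday's triple | $(T,G)$ |
|---|---|
| $(\Gamma\mathcal C,\mathcal A,\mathcal P)$ | $(S\mathcal A,S\mathcal C)$ |
| $(\mathcal C,\Gamma\mathcal A,\Gamma\mathcal P)$ | $(\Gamma\mathcal A,\Gamma\mathcal C)$ |

In the second row one must in general restrict to primitively generated bialgebras, as Milnor and Moore do. Indeed, the divided power Hopf algebra on one generator is not primitively generated.

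**Theorem E.** *Assume $(*)$.*

1. *For $(S\mathcal A,S\mathcal C)$, every bialgebra $H$ is cofree and is the enveloping $\mathcal A$-algebra of the $\mathcal P$-algebra $\operatorname{Prim}H$. The functor $\operatorname{Prim}$ is an equivalence onto the $\mathcal P$-algebras that embed in an $\mathcal A$-algebra.*
2. *For $(\Gamma\mathcal A,\Gamma\mathcal C)$, one has $P=\Gamma\mathcal P$. The conditions of Theorem A hold if every $\mathcal A(n)$ is a projective $k\Sigma_n$-module. Those of Theorem B hold if and only if $\mathcal A(n)^Y\to\mathcal C(n)^Y$ is onto for all $n$ and all Young subgroups $Y\subset\Sigma_n$.*
3. *For every prime $p$ there is a law over $\mathbb Z$ that satisfies $(*)$ over $\mathbb Z$, gives a good triple over $\mathbb Q$, and has the following property. Over every field of characteristic $p$, some primitively generated $(\Gamma\mathcal A,\Gamma\mathcal C)$-bialgebra $H$ is not isomorphic to $U\operatorname{Prim}H$.*

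### 1.4. Sources of ideas

The functor $N$ is the analogue of the Nichols algebra. Condition (d) is the analogue of Kharchenko's combinatorial rank at most one, which Ardizzoni [A] uses for braided bialgebras. The monad of primitives of classical bialgebras is studied in [AGM]. Lemma 2 extends the Heyneman–Radford injectivity criterion, and Lemma 3 is a form of the triangularity in [LMW].

The split resolution of an algebra over a monad goes back to Beck and is applied to PBW theorems in [DT]. We apply it to the graded pieces of a filtration, which is why we need neither idempotents nor natural splittings. The construction in §5 parallels the canonical entwining of [BH]. The laws in §7 are defined by rules as in [TP].

## 2. Preliminaries

### 2.1. Analytic functors

Strict polynomial functors [FS] are extended to all vector spaces by filtered colimits. Concretely, $F$ acts on $R$-linear maps $R\otimes V\to R\otimes W$, naturally in the commutative $k$-algebra $R$, and a scalar $r$ acts on $F_n$ by $r^n$. Morphisms respect this action, so they preserve weights.

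Analytic functors are closed under composition, kernels, images and cokernels. The weight decomposition gives:

**(W)** $F_jF'$ has only weights $\ge j$, and its part of weight $j$ is $F_jF'_1$.

Let $F^{\rm ml}(n)$ be the part of $F_n(k^n)$ of multidegree $(1,\dots,1)$. In §§6–7 we use the following standard facts.

**(M1)** The functor $F\mapsto F^{\rm ml}$ is exact and has left adjoint $S$. Naturally, $(SM)^{\rm ml}=(\Gamma M)^{\rm ml}=M$ and $(FF')^{\rm ml}=F^{\rm ml}\circ F'^{\rm ml}$.

**(M2)** On $\Sigma$-modules vanishing in arity $0$, both $S$ and $\Gamma$ carry $\circ$ to composition of functors, that is, they are strong monoidal [F, §1.1]. The functor $S$ is right exact and $\Gamma$ is left exact. The norm $SM\to\Gamma M$ is invertible if every $M(n)$ is projective.

The adjunction in (M1), applied to $F''/F'$, gives:

**(M3)** If $F$ is multilinearly generated and $F'\subset F''$ have the same multilinear part, then every morphism $F\to F''$ lands in $F'$.

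**Lemma 1.** *Every endofunctor of vector spaces preserves injections, surjections, coreflexive equalisers and reflexive coequalisers. If $F'\subset F$ is a subfunctor and $L\subset H$, then $F'H\cap FL=F'L$.*

*Proof.* Injections and surjections split.

Let $f_0,f_1:X\to Y$ have a common retraction $r$. Put $\partial=f_1-f_0$, which maps $X$ into $\ker r$, and choose a projection $s$ of $X$ onto $\ker\partial$. Since $Y=f_0(X)\oplus\ker r$, there is $\sigma:Y\to X$ with $\sigma f_0=0$ and $\sigma\partial=1-s$. Then $t=r-\sigma$ satisfies $tf_0=1$ and $tf_1=s$. So the equaliser is split, and every functor preserves it. The argument for coequalisers is dual.

For the last claim, apply a retraction $H\to L$. ∎

### 2.2. The adjunctions

Mixed distributive laws correspond to liftings of the monad $T$ to $G$-coalgebras, and also to liftings of the comonad $G$ to $T$-algebras [LMW, §3]. The liftings are
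$$\widehat T(X,\theta)=(TX,\lambda_X\, T\theta),\qquad \widehat G(B,h)=(GB,Gh\circ\lambda_B).$$
Bialgebras are $\widehat T$-algebras, or equivalently $\widehat G$-coalgebras.

By (W), $g$ is a comonad morphism and $\pi$ is a monad morphism. So $(V,g)$ is a coalgebra, $KV=\widehat T(V,g)$ is a bialgebra, and
$$\operatorname{Hom}_{\rm bialg}(KV,H)=\operatorname{Hom}_{\rm coalg}((V,g),H)=\operatorname{Hom}_k(V,\operatorname{Prim}H).$$
The monad of this adjunction is the analytic submonad $P=\ker(\alpha-gT)$ of $T$. It acts on $\operatorname{Prim}H$ by restriction of $h$.

For a $P$-algebra $(L,a)$, let $q:TL\to UL$ be the coequaliser of the reflexive pair of bialgebra maps
$$m|_{TPL},\ Ta\ :\ KPL\rightrightarrows KL.$$
By Lemma 1, the coequaliser of vector spaces inherits a bialgebra structure and is the coequaliser in bialgebras. This is the usual construction of the left adjoint of a comparison functor. Its unit is $u=qe_L$, and
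$$q|_{PL}=u\,a.\tag{2}$$
Every $UL$ is primitively generated.

The bialgebra $GV=\widehat G(V,\pi)$ has primitive part $g(V)$: apply $G\varepsilon$ to the equation $\delta x=g_{GV}x$. The map $\varphi_V:KV\to GV$ is the bialgebra map extending $g$. Its image $NV$ is a primitively generated sub-bialgebra with primitive part $V$. Since $\varphi$ preserves weights, $P$ acts on this primitive part by $\pi$. Call this $P$-algebra $V_0$.

For an analytic submonad $Q\subset P$, define $J(Q)\subset T$ by
$$J(Q)_n=\sum_{j<n}m\big((T_jQ)_n\big).\tag{3}$$
The maps $m$ and $T\pi$ agree on $(T_nQ)_n$, and $T\pi$ vanishes on $(T_jQ)_n$ for $j<n$. Thus $TV/J(Q)V$ is the coequaliser of the reflexive pair of algebra maps $m,T\pi:TQV\rightrightarrows TV$. In other words, $J(Q)V$ is the ideal generated by $Q_{\ge2}V$. In particular,
$$UV_0=TV/J(P)V,\qquad J(Q)\subset J(P)\subset\ker\varphi,$$
and condition (d) says that $\ker\varphi=J(P)$.

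## 3. Leading terms

The filtration $F_nH$ is exhaustive and natural, and $F_0H=0$ because $\theta_1=\mathrm{id}$.

**Lemma 2.** *The map $\theta_n$ induces a natural injection $\operatorname{gr}_nH\to G_n(\operatorname{Prim}H)$. A bialgebra map that is injective on primitives is injective.*

*Proof.* The kernel of $\theta_n$ on $F_nH$ is $F_{n-1}H$ by definition.

Let $x\in F_nH$, and project the equation $G(\theta)\theta x=\delta\theta x$ to $G_n(GH)$. The right side has weights $\le n$. So (W) gives
$$G_n(\theta)\theta_nx=G_n(g)y$$
for some $y\in G_nH$. Applying $G_n\varepsilon$ gives $y=\theta_nx$. The pair $\theta,g$ has common retraction $\varepsilon$ and equaliser $\operatorname{Prim}H$. By Lemma 1, $\theta_nx\in G_n(\operatorname{Prim}H)$.

Now let $f$ be injective on primitives and let $x\in F_nH\setminus F_{n-1}H$. Then $\theta_nfx=G_n(f)\theta_nx\ne0$ by Lemma 1, so $fx\neq0$. ∎

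We identify $\operatorname{gr}_nH$ with its image in $G_n(\operatorname{Prim}H)$.

**Lemma 3.** *Let $L\subset\operatorname{Prim}H$ and $y\in T_nL$. Then $h(y)\in F_nH$ and $\theta_nh(y)=\varphi(y)$. Hence (1) holds.*

*Proof.* The restriction $c:KL\to H$ of $h$ is a bialgebra map, so $\theta h(y)=G(c)\alpha(y)$. By (W), $\alpha(y)\in G_{\le n}TL$, and its component in $G_nTL$ has the form $G_n(e)z$. Applying $G\pi$ gives $z=\varphi(y)$. Finally, $ce$ is the inclusion of $L$ in $H$. ∎

**Proposition 4.** *Let $Q\subset P$ be an analytic submonad with $\ker\varphi=J(Q)$. Let $H$ be a bialgebra, and let $L\subset\operatorname{Prim}H$ satisfy $h(QL)\subset L$ and $h(TL)=H$. Then*
$$F_nH=h(T_{\le n}L),\qquad \operatorname{Prim}H=L,\qquad \operatorname{gr}H=NL .$$
*Moreover $Q=P$.*

*Proof.* Put $E_n=h(T_{\le n}L)$. Then $E_n\subset F_nH$ by Lemma 3. We claim that
$$E_n\cap F_{n-1}H=E_{n-1}.$$
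Let $x=h(y)+x'$ lie in $F_{n-1}H$, with $y\in T_nL$ and $x'\in E_{n-1}$. Lemma 3 gives $\varphi(y)=\theta_nx=0$. By (3), $y=m(z)$ for some $z\in T_{<n}(QL)$. Therefore
$$h(y)=h\big(T(h)z\big)\in h(T_{<n}L)=E_{n-1},$$
which proves the claim.

Given $x\in F_nH$, choose $j$ minimal with $x\in E_j$. If $j>n$, the claim gives $x\in E_{j-1}$, a contradiction. So $F_nH=E_n$. The case $n=1$ gives $\operatorname{Prim}H=L$, and Lemma 3 gives $\operatorname{gr}_nH=N_nL$.

Taking $H=KV$ and $L=QV$ gives $PV=QV$. ∎

**Proposition 5.** *Suppose that $\alpha(T)\subset NT$. For a bialgebra $H$ with $L=\operatorname{Prim}H$, the following are equivalent:*

* *$H$ is primitively generated;*
* *$\theta(H)\subset NH$;*
* *$\operatorname{gr}H=NL$.*

*When they hold, $H\cong NL$ as a coalgebra.*

*Proof.* If $c:KL\to H$ is onto, then $\theta(H)=G(c)\alpha(TL)\subset NH$.

If $\theta(H)\subset NH$, then $\operatorname{gr}_nH\subset N_nH\cap G_nL=N_nL$ by Lemma 1. Equality follows from (1).

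Suppose that $\operatorname{gr}H=NL$, and let $x\in F_nH$. Choose $y\in T_nL$ with $\varphi(y)=\theta_nx$. Then $x-h(y)\in F_{n-1}H$ by Lemma 3. By induction on $n$, $H$ is primitively generated.

Finally, assume the three conditions and choose a linear retraction $r:H\to L$. The coalgebra map $G(r)\theta:H\to GL$ sends $F_nH$ into $N_{\le n}L$, with top component $\theta_n$. It is therefore a map $H\to NL$ that is bijective on graded pieces, and so it is bijective. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

**(a)⇒(b).** By (a) and a triangle identity, the counit $U\operatorname{Prim}H\to H$ is bijective on primitives. It is injective by Lemma 2. It is surjective when $H$ is primitively generated.

**(b)⇒(c)** is immediate.

**(c)⇒(d).** For $H=NV$, the counit is the quotient map $TV/J(P)V\to TV/\ker\varphi_V$.

**(d)⇒(e).** Apply Proposition 4 with $Q=P$ and $L=\operatorname{Prim}H$.

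**(e)⇒(f)** is immediate.

**(f)⇒(a).** Let $(L,a)$ be a $P$-algebra. Form the simplicial bialgebra
$$B_i=KP^iL\qquad(i\ge0).$$
Its faces are induced by the counit $KP=K\operatorname{Prim}K\to K$, the multiplication of $P$, and $a$. Regard $B$ as a chain complex of vector spaces. Then $H_0(B)=UL$.

The simplicial vector space $\operatorname{Prim}B=P^{\bullet+1}L$, augmented by $a$, is the standard resolution of $L$. It has extra degeneracies, given by the unit of $P$, and every functor preserves extra degeneracies. By (f) and the naturality in Lemma 2,
$$F_nB/F_{n-1}B\cong N_n(P^{\bullet+1}L).$$
Hence this complex has no homology in positive degrees, and $N_n(a)$ identifies its $H_0$ with $N_nL$. The long exact homology sequence gives
$$0\to H_0(F_{n-1}B)\to H_0(F_nB)\to N_nL\to0 .$$

Since $B=\bigcup_nF_nB$, the spaces $U_n=H_0(F_nB)$ embed in $UL$ and exhaust it. Thus $U_n=q(F_nKL)$. For $x\in F_nKL$, the class of $q(x)$ in $U_n/U_{n-1}\cong N_nL$ is $N_n(a)\theta_nx$. For $n=1$ this shows that $u$ is injective with image $U_1$.

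Now let $n\ge2$ and $x\in F_nKL$, and suppose that $q(x)\notin U_{n-1}$. Then $N_n(a)\theta_nx\neq0$. By (2) and the injectivity of $G_n(u)$,
$$\theta_nq(x)=G_n(q)\theta_nx=G_n(u)\,N_n(a)\,\theta_nx\ne0 .$$
So $q(x)$ is not primitive. Hence $\operatorname{Prim}UL=U_1=u(L)$, which proves (a).

**The numerical criterion.** The inclusions $N_jP\subset\operatorname{gr}_jK\subset G_jP$ are morphisms of analytic functors, so they preserve weights. Therefore
$$\dim T_nV=\sum_j\dim(\operatorname{gr}_jK)_nV\ \ge\ \sum_j\dim(N_jP)_nV=\dim (NP)_nV.$$
Equality for all $n$ is condition (f) for $V$. All these functors commute with filtered colimits, so it suffices to check (f) on finite-dimensional spaces. ∎

### Proof of Theorem B

Assume (i). Then $N=G$, so the hypothesis of Proposition 5 holds, and $\theta(H)\subset NH$ for every $H$. The proposition gives (iii), (iv) and condition (e) of Theorem A. Theorem A then gives (ii).

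Condition (ii) implies (iii), because every $UL$ is primitively generated. Condition (iii), applied to $H=GV$, is (i).

Assume (iv). In a cofree coalgebra $GW$, an element $x\in G_nW$ lies in $F_n$ and satisfies $\theta_nx=G_n(g)x$, by (W) and the counit axiom. So $\operatorname{gr}GW=G(\operatorname{Prim}GW)$. As $KV$ is cofree, it follows that $\operatorname{gr}KV=G(PV)$.

Given $y\in G_nV$, choose $x\in F_nKV$ with $\theta_nx=G_n(e)y$. The weight $n$ component of $\varphi(x)=G(\pi)\alpha(x)$ is $y$. Since $\varphi$ preserves weights, $y\in NV$. This proves (i). ∎

## 5. Proof of Theorem C

If $K$ is an equivalence, then the counit $K\operatorname{Prim}GV\to GV$ is invertible. This counit is $\varphi_V$.

Conversely, suppose that $\varphi$ is invertible. It maps $PV$ injectively into $\operatorname{Prim}GV=V$ and is the identity on $V$, so $P=\mathrm{Id}$. By Theorem B, $\operatorname{Prim}$ is an equivalence onto vector spaces. Hence so is its left adjoint $K$.

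For the classification, fix an isomorphism $\varphi:T\to G$ with $\varphi_1=\mathrm{id}$.

**Uniqueness.** Suppose that a law induces $\varphi$. Since $\varphi$ is a coalgebra map,
$$\alpha=G(\varphi^{-1})\,\delta\,\varphi .\tag{4}$$
For an algebra $(B,h)$, put
$$t_B=G(h)\,\alpha_B:TB\to GB.$$
As in Lemma 3, $t_B$ maps $T_nB$ into $G_{\le n}B$ with top component $\varphi_n$. So $t_B$ is bijective. It is also an algebra map $TB\to\widehat GB$. Thus $\varphi$ determines $\widehat G$, and therefore $\lambda$.

**Existence.** Define $\alpha$ by (4). This is a natural coalgebra structure on $T$, with $G\pi\circ\alpha=\varphi$ and $\alpha e=Ge\circ g$. Define $t_B$ as above. It is natural for algebra maps, and it is bijective by the same triangularity. Transport the free algebra structure of $TB$ along $t_B$. This defines a lifting $\widehat G$ of the functor $G$ to algebras.

The counit axiom, naturality and coassociativity of $\alpha$ give, respectively,
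$$\varepsilon_Bt_B=h,\qquad \alpha_B=t_{TB}\,T(e_B),\qquad \delta_Bt_B=G(t_B)\,\alpha_B .$$
The right-hand sides are algebra maps. Hence $\varepsilon_B$ and $\delta_B$ are algebra maps, and $\widehat G$ lifts the comonad. The corresponding law is
$$\lambda_V=t_{TV}\circ m_{TV}\circ T(t_{TV}^{-1})\circ TG(e_V),$$
which is a morphism of analytic functors.

Both $\lambda\circ Tg$ and $\alpha$ are algebra maps $TV\to\widehat GTV$ extending $Ge\circ g$, so they are equal. Thus $\lambda$ induces $\varphi$. ∎

## 6. Positive results in characteristic $p$

### Proof of Theorem D

By exactness, $N^{\rm ml}=G^{\rm ml}$. Since $N$ is a quotient of $T$, it is multilinearly generated. So it is the image of $S(G^{\rm ml})\to G$.

By (M1), $NT$ and $GT$ have the same multilinear part. By (M3), $\alpha(T)\subset NT$. Proposition 5 now gives condition (e) of Theorem A and the remaining assertions. ∎

**Example.** Let $\operatorname{char}k=p$. Take cocommutative coassociative coalgebras and the Hopf relation $\Delta(xy)=\Delta(x)\Delta(y)$. The algebras may be associative, commutative, both, or neither. In each case $\varphi^{\rm ml}$ sends every multilinear monomial to the generator of $G^{\rm ml}(n)=k$. So Theorem D applies, with
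$$k\oplus NV=\operatorname{Sym}(V)/(v^p:v\in V).$$
For associative algebras, $P=\Gamma\mathcal Lie$ is the monad of restricted Lie algebras [F]. We recover the restricted Milnor–Moore and PBW theorems.

### Proof of Theorem E(1)

Here $T=S\mathcal A$ and $G=S\mathcal C$. By $(*)$ and right exactness, $\varphi:T\to G$ is surjective, and $\ker\varphi$ is a quotient of $S(\ker\varphi^{\rm ml})$. So Theorem B applies, and $\ker\varphi=J(P)$ by Theorem A.

It remains to identify $P$. By definition, $\mathcal P$ is the kernel of $\alpha-g\circ\mathcal A:\mathcal A\to\mathcal C\circ\mathcal A$, so $P^{\rm ml}=\mathcal P$. Let $Q$ be the image of the monad morphism $S\mathcal P\to S\mathcal A$. It is a submonad of $P$ with $Q^{\rm ml}=P^{\rm ml}$.

By (3) and (M1), $J(Q)$ has the same multilinear part as $J(P)=\ker\varphi$. Since $\ker\varphi$ is multilinearly generated, (M3) gives $J(Q)=\ker\varphi$. By Proposition 4, $Q=P$.

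Thus $S\mathcal P\to P$ is surjective. Consequently $P$-algebras form a full subcategory of $\mathcal P$-algebras. Also, replacing $P$ by $S\mathcal P$ does not change the coequaliser defining $UL$. So $UL$ is the operadic enveloping algebra.

Every $P$-algebra $L$ embeds in $UL$ by Theorem A. Conversely, let $L$ be a $\mathcal P$-subalgebra of an $\mathcal A$-algebra. Its structure map $S\mathcal P(L)\to L$ kills the kernel of $S\mathcal P(L)\to S\mathcal A(L)$, so $L$ is a $P$-algebra. ∎

The embedding condition cannot be dropped. For Lie algebras in characteristic $2$, it is the usual axiom $[x,x]=0$.

### Proof of Theorem E(2)

By (M2), applying $\Gamma$ gives a law between $T=\Gamma\mathcal A$ and $G=\Gamma\mathcal C$. Left exactness gives $P=\Gamma\mathcal P$.

If every $\mathcal A(n)$ is projective, then $T\cong S\mathcal A$, and Theorem D applies. In this case $N$ is the image of the norm $S\mathcal C\to\Gamma\mathcal C$.

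The part of $\Gamma M(k^r)$ of multidegree $(n_1,\dots,n_r)$ is $M(n)^{\Sigma_{n_1}\times\dots\times\Sigma_{n_r}}$, where $n=\sum n_i$. So the condition on Young subgroups is exactly the surjectivity of $\varphi:T\to G$. ∎

## 7. Proof of Theorem E(3)

### 7.1. Laws from rules

We work over $\mathbb Z$, with $\Sigma$-modules vanishing in arity $0$, and write $I$ for the unit of $\circ$. Let $D$ and $E$ be concentrated in arities $\ge2$. Let
$$\mathcal A=I\oplus E\circ\mathcal A,\qquad \mathcal C=I\oplus D\circ\mathcal C$$
be the free operad on $E$ and the cofree conilpotent cooperad on $D$.

A left $\mathcal C$-comodule is the same as a $\Sigma$-module $M$ with a map $d:M\to D\circ M$. The coaction is recovered by induction on arity from $\theta=(\mathrm{id},(D\circ\theta)d)$. On $\mathcal C$ itself, $d$ is the projection to $D\circ\mathcal C$, so it is injective in arities $\ge2$.

Let $\rho:E\to D\circ\mathcal A$ be any map of $\Sigma$-modules. Given $(M,d)$, define $d$ on $\mathcal A\circ M=M\oplus E\circ\mathcal A\circ M$ by the two composites
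$$M\xrightarrow{d}D\circ M\to D\circ\mathcal A\circ M,$$
$$E\circ\mathcal A\circ M\xrightarrow{\rho}D\circ\mathcal A\circ\mathcal A\circ M\to D\circ\mathcal A\circ M .$$
The unit $M\to\mathcal A\circ M$ commutes with $d$ by definition. The multiplication $\mathcal A\circ\mathcal A\circ M\to\mathcal A\circ M$ commutes with $d$ on the summand $\mathcal A\circ M$ by the unit axiom, and on the other summand by associativity.

So the monad $\mathcal A\circ-$ lifts to comodules. The construction commutes with composition on the right by any $\Sigma$-module. It therefore comes from a mixed distributive law $\mathcal A\circ\mathcal C\to\mathcal C\circ\mathcal A$.

Taking $M=I$ with $d=0$ gives the coaction $\alpha$ on $\mathcal A$. Thus $\mathcal P=\ker d$, and $\varphi$ satisfies $d\varphi=(D\circ\varphi)d$. The same descriptions hold after base change to any field.

### 7.2. The example

Fix a prime $p$ and put $n=p^2$. Let $D$ be the trivial representation in arity $p$. We write elements of $D\circ M$ as commutative products $y_1\cdots y_p$.

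Let $E$ have two generators:

* an operation $\omega$ of arity $p$, generating a free $\mathbb Z\Sigma_p$-module;
* an operation $\mu$ of arity $n$, generating a trivial $\Sigma_n$-module.

Put $b=\sum_{\sigma\in\Sigma_p}\omega^\sigma$, and define
$$\rho(\omega)=x_1\cdots x_p,\qquad \rho(\mu)=\sum_{\{B_1,\dots,B_p\}}b(x_{B_1})\cdots b(x_{B_p}).$$
The sum runs over the unordered partitions of $\{1,\dots,n\}$ into $p$ blocks of size $p$.

**The triple is good.** The cooperad $\mathcal C$ has a basis of non-planar $p$-ary trees with labelled leaves. We have $d\,\omega(t_1,\dots,t_p)=t_1\cdots t_p$. By induction, $\varphi$ sends a monomial in $\omega$ to its underlying non-planar tree. Hence $(*)$ holds over $\mathbb Z$.

Over $\mathbb Q$, labelling every vertex of a tree by $b/p!$ defines a coalgebra section of $\varphi$. So Loday's own hypotheses hold.

**Failure in characteristic $p$.** Now work over a field $k$ of characteristic $p$, with $T=\Gamma\mathcal A$, $G=\Gamma\mathcal C$ and $V=k$. Then $T_nV=\mathcal A(n)^{\Sigma_n}$, which contains $\mu$.

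The element $\varphi(b)$ is $p!$ times the corolla, so it is zero. Hence $d\varphi(\mu)=(D\circ\varphi)\rho(\mu)=0$, and therefore
$$\mu\in\ker\varphi_V.$$

We show that $\mu\notin J(P)V$. Let $W\subset\mathcal A(n)$ be the span of the tree monomials with at least two vertices. For arity reasons these involve only $\omega$, so $W$ is a free $k\Sigma_n$-module.

In (3), we have $(T_jP)_nV=(\mathcal A_j\circ\mathcal P)(n)^{\Sigma_n}$ by (M2), where $\mathcal A_j$ is the part of $\mathcal A$ in arity $j$. The term $j=1$ contributes $\mathcal P(n)^{\Sigma_n}$. The terms with $1<j<n$ map into $W^{\Sigma_n}$. So if $\mu\in J(P)V$, then $d\mu=dw$ for some $w\in W^{\Sigma_n}$.

Since $W$ is free, $w=\sum_{\sigma\in\Sigma_n}\sigma w'$ for some $w'\in W$. This gives
$$d\mu=\sum_{\sigma\in\Sigma_n}\sigma(dw').\tag{5}$$

The space $(D\circ\mathcal A)(n)$ has a basis consisting of products of $p$ tree monomials, and $\Sigma_n$ permutes this basis. Consider the basis element
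$$\beta=\omega(x_1,\dots,x_p)\cdot\omega(x_{p+1},\dots,x_{2p})\cdots\omega(x_{n-p+1},\dots,x_n).$$
Its stabiliser consists of the permutations of the $p$ blocks that preserve the order within blocks, and has order $p!$. So for any basis element $\beta'$, the coefficient of $\beta$ in $\sum_\sigma\sigma\beta'$ is $0$ or $p!$. Both vanish in $k$.

Thus $\beta$ has coefficient $0$ on the right of (5). Its coefficient in $d\mu=\rho(\mu)$ is $1$. This contradiction shows that $\mu\notin J(P)V$.

**Conclusion.** Let $H=NV$. It is primitively generated, and $\operatorname{Prim}H=V_0$ is one-dimensional. The counit
$$U\operatorname{Prim}H=TV/J(P)V\longrightarrow TV/\ker\varphi_V=H$$
is not injective. By Lemma 2, it is not injective on primitives. It is surjective on primitives, so $\dim\operatorname{Prim}U\operatorname{Prim}H\ge2$. Hence the bialgebras $H$ and $U\operatorname{Prim}H$ are not isomorphic. ∎
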